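# A driven emitter beyond the linear master equation: a completely positive solution with time-uniform error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven two-level emitter in a structured vacuum is often described by borrowing the exact master equation of a driven harmonic mode. This discards the interplay between saturation and memory. The present study keeps the emitter's non-linearity and changes the statistics of the emitted photons instead. The outcome is a closed solution for any drive and spectral density, obtained from a linear three-component Volterra equation and completely positive at any coupling. Its error for the true bosonic field is expressed exactly through two-photon amplitudes, which antibunching suppresses. We prove explicit bounds, uniform in time, of order $(\Gamma\tau_E)(\Omega\tau_E)$, where $\Gamma$ is the decay rate, $\Omega$ the drive amplitude and $\tau_E$ the memory time. For lossy photonic environments the bound holds at arbitrary coupling, and its order is sharp. In contrast, the linear master equation retains an error of first order in $\Gamma\tau_E$, which no modification of its Hamiltonian or of its positive decay rate can remove.

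## 1 Introduction

Precise control of a quantum emitter requires a description of how the drive and the environment act together. In a frame rotating at the emitter frequency $\omega_S$, the basic model is

$$
H(t)=f(t)\sigma^\dagger+f^*(t)\sigma+\sigma^\dagger B+\sigma B^\dagger+\sum_k(\omega_k-\omega_S)b_k^\dagger b_k , \tag{1}
$$

where $\sigma=|g\rangle\langle e|$, $f$ is the drive, $B=\sum_kg_k^*b_k$, and the field is initially in the vacuum.

The model is solvable without the drive, or when the emitter is replaced by a harmonic mode. Dann [1] transferred the harmonic solution to two-level emitters, obtaining the *linear master equation* (LME). Its drive term acquires a non-Markovian correction, while its dissipator is independent of the drive. The LME was benchmarked numerically, but it has no error bound. Its coefficients also diverge at the zeros of the non-equilibrium Green function.

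Here we linearize the single-emitter problem differently. The emitter cannot release two photons at once, so it should be nearly insensitive to their exchange statistics. We therefore replace the photons by fermions with the same spectral density, which makes the problem solvable for every drive (Sec. 4). We call the result the *Majorana master equation* (MME).

The central task is to control this replacement. We derive an exact expression for its error (Sec. 5.1) and bound it for lossy environments (Sec. 5.2) and for general spectral densities with short memory (Sec. 5.3). For a resonant Lorentzian of width $\kappa$ and $\Omega=\Gamma/2$, the MME error is $O(\Gamma^2/\kappa^2)$ at all times. The long-time error of the LME is at least $\Gamma/4\kappa$ when $\Gamma/\kappa$ is small (Sec. 5.4). Section 6 discusses experimental settings, and the longer derivations are given in the appendices.

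## 2 Background

### 2.1 Non-Markovian dynamics

Exact master equations are known for driven linear systems [2] and for spontaneous emission [3]. Shen et al. [4] proposed the single-emitter form of the LME as an exact equation. Whalen and Carmichael [5] showed that it is not exact, and identified a constraint on its stationary states which the true dynamics violates. Section 5.4 turns their constraint into a quantitative lower bound.

Pseudo-mode methods [6,7] are exact, but their cost grows with the number of modes. The functional expansion of quantum state diffusion [8] and the non-crossing approximation [9] lead to non-linear equations. They may reach the same formal order as the MME, but we know of no time-uniform error bound for them.

The algebra behind our solution is established. Terms linear in fermion operators become quadratic after adding one auxiliary mode [10], which solves the XX chain with boundary fields [11]. Majorana representations have been applied to dissipative and driven spins [12,13], and spin chains have served as solvable reservoirs for undriven systems [14]. Our contribution is to use this algebra as a controlled solution of the *bosonic* problem.

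### 2.2 Markovian dynamics

Completely positive master equations for arbitrary driving come with rigorous error estimates [15,16], which are at best of first order in $\Gamma\tau_E$ over a relaxation time. Time-uniform estimates were obtained recently [17,18]. In particular, Pei and Chen [18] reach a time-uniform error quadratic in the coupling amplitude, hence again linear in $\Gamma\tau_E$, for undriven thermal systems.

Agerskov and Nathan [19] construct time-local equations whose residual scales as $\Gamma e^{-2/\sqrt{\Gamma\tau_E}}$. At fixed drive and very weak coupling, that residual is smaller than our bounds. Their equations, however, require weak coupling and high-order nested integrals, and do not in general preserve positivity.

To our knowledge, the MME is the first closed, completely positive solution for a driven emitter with a proven time-uniform error beyond first order. Its bound also vanishes with the drive at fixed coupling.

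## 3 Framework

The environment enters through the spectral density $J(\omega)=\sum_k|g_k|^2\delta(\omega-\omega_k)$, or equivalently the memory kernel

$$
K(t)=\int d\omega\,J(\omega)e^{-i(\omega-\omega_S)t},\qquad g^2\equiv K(0)<\infty . \tag{2}
$$

The golden-rule rate is $\Gamma=2\pi J(\omega_S)$. The undriven Green function satisfies $\dot W=-\int_0^tK(t-v)W(v)\,dv$ with $W(0)=1$. The drive is any piecewise continuous function with $|f(t)|\le\Omega$, and detunings are contained in its phase.

We write $b(\varphi)=\sum_k\varphi_k^*b_k$, so that $B=b(\mathbf g)$. For $t\ge0$ we have $K(t)=\langle\mathbf g,e^{-iht}\mathbf g\rangle$, with $h=\mathrm{diag}(\omega_k-\omega_S)$.

We call an environment *lossy* if its kernel has this form with $h=h_0-iD$, where $h_0$ is Hermitian and $D\ge\kappa>0$. It is realized by modes with Hamiltonian $\sum(h_0)_{kl}b_k^\dagger b_l$ and dissipator

$$
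\sum_{kl}D_{kl}\left(2b_l\rho b_k^\dagger-\{b_k^\dagger b_l,\rho\}\right). \tag{3}
$$

By the pseudo-mode theorem [6,7], these damped modes give the same reduced dynamics as Eq. (1) with the same $K$, for any time-dependent emitter Hamiltonian. In this case $J$ extends over the whole real axis. We define $\Lambda=\|h\mathbf g\|/g$, which satisfies $\Lambda\ge\kappa$. A resonant Lorentzian has $K(t)=g^2e^{-\kappa|t|}$, $\Lambda=\kappa$ and $\Gamma=2g^2/\kappa$.

Operator calculations are carried out for finitely many modes, where all photon-number moments stay finite. The continuum follows by approximating $K$ uniformly on $[0,t]$. This is legitimate because the Dyson series depends only on $K$ and converges absolutely, its $2n$-th term being bounded by $(2n-1)!!\,(\mathrm{const}\cdot gt)^{2n}/(2n)!$.

The exact state $\rho_S$ and the approximation $\rho_M$ have Bloch vectors $\mathbf s$ and $\mathbf s_M$. The error is

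$$
\varepsilon(t)=\|\rho_S(t)-\rho_M(t)\|_1=|\mathbf s(t)-\mathbf s_M(t)| .
$$

## 4 Majorana master equation

### 4.1 Dynamical solution

For $\mathbf r\in\mathbb R^3$, set $x=r_x-ir_y$ and $z=r_z$, so that $\mathbf r\cdot\boldsymbol\sigma=z\sigma_z+x^*\sigma+x\sigma^\dagger$. Fix the final time $t$ and let $u$ run backwards from it. The scalar equation for $W$ is replaced by

$$
\dot x=-2if(t-u)\,z-\int_0^uK^*(u-v)\,x(v)\,dv,\qquad \dot z=2\,\mathrm{Im}\left[f^*(t-u)\,x\right]. \tag{4}
$$

Let $\mathbf r_1,\mathbf r_2$ be the solutions starting from $\mathbf e_1,\mathbf e_2$, and let $\mathbf m=\mathbf r_1\times\mathbf r_2$. We define $\mathbf s_M$ by

$$
(\mathbf e_1\times\mathbf e_2)\cdot\mathbf s_M(t)=\mathbf m(t)\cdot\mathbf s(0)+\mathrm{Im}\,Q(t), \tag{5}
$$

$$
Q(u)=\int_0^u\!\!\int_0^u x_1^*(v)\,K(v'-v)\,x_2(v')\,dv\,dv' .
$$

The right-hand side of Eq. (5) is bilinear and antisymmetric in $\mathbf e_1,\mathbf e_2$. The three solutions starting from the coordinate axes therefore determine the whole dynamical map, whatever the number of field modes.

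Writing $\mathbf r(t)=\mathbf W^T(t)\mathbf e$, Eq. (5) reads $\mathbf s_M=\mathrm{cof}(\mathbf W)\,\mathbf s(0)+\mathbf c$. Here $\mathrm{cof}$ is the cofactor matrix and $\mathbf c(t)$ collects the three values of $\mathrm{Im}\,Q$. Differentiation gives the time-local MME,

$$
\dot{\mathbf s}_M=(\mathrm{tr}\,\mathbf A-\mathbf A^T)(\mathbf s_M-\mathbf c)+\dot{\mathbf c},\qquad \mathbf A=\dot{\mathbf W}\mathbf W^{-1}. \tag{6}
$$

The integrated form (5) remains regular where $\mathbf W$ is singular.

It is useful to remove the memory by introducing a one-photon amplitude $\varphi$, with $\varphi(0)=0$ and $y=\langle\mathbf g,\varphi\rangle$. Equation (4) is then equivalent to

$$
\dot x=-2ifz+iy,\qquad \dot z=2\,\mathrm{Im}(f^*x),\qquad \dot\varphi=ih^\dagger\varphi+ix\,\mathbf g . \tag{7}
$$

Along this flow $|\mathbf r|^2+\|\varphi\|^2$ does not increase, and

$$
\dot Q=-ix_1^*y_2+iy_1^*x_2 . \tag{8}
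$$

### 4.2 Complete positivity and exact limits

*Equation (5) defines a completely positive, trace-preserving map for every $J$, $f$ and $t$.*

To show this, take $h$ Hermitian and replace the $b_k$ in Eq. (1) by fermionic modes $c_k$ which commute with the emitter. Let $\Pi$ be their parity, and define

$$
\eta_a=\sigma_a\Pi\quad(a=x,y,z),\qquad \xi_k=\Pi c_k .
$$

The $\xi_k$ are again canonical fermions. The $\eta_a$ anticommute with them and obey $\{\eta_a,\eta_b\}=2\delta_{ab}$. With $\eta=\sigma\Pi$, the coupling becomes $\eta^\dagger\xi(\mathbf g)+\mathrm{h.c.}$ The drive is quadratic too, since $\sigma_x=-i\eta_y\eta_z$ and cyclically.

Consequently, the operator $\gamma=\mathbf r\cdot\boldsymbol\eta+\xi(\varphi)+\xi^\dagger(\varphi)$ keeps its form under $\dot\gamma=i[H(t-u),\gamma]$, and its coefficients obey Eq. (7). At $u=0$,

$$
-\tfrac i2[\gamma_1,\gamma_2]=(\mathbf e_1\times\mathbf e_2)\cdot\boldsymbol\sigma .
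$$

At $u=t$, the expectation value of this commutator in $\rho_S(0)\otimes|\mathrm{vac}\rangle\langle\mathrm{vac}|$ is $\mathbf m\cdot\mathbf s(0)+\mathrm{Im}\langle\varphi_1,\varphi_2\rangle$. Integrating Eq. (7) gives $\langle\varphi_1,\varphi_2\rangle=Q$. Thus Eq. (5) is the reduced dynamics of a unitary evolution, which proves the claim. Complete positivity survives the continuum limit.

Three limits are exact.

1. For $f=0$, we have $x(u)=W^*(u)x(0)$ and constant $z$. This gives the exact spontaneous emission solution [3] at any coupling.
2. For $K(t)=\Gamma\delta(t)$, the vector $\mathbf m$ precesses and decays at rates $(\Gamma/2,\Gamma/2,\Gamma)$, while $\mathrm{Im}\,\dot Q=-\Gamma m_z$. These are the adjoint optical Bloch equations, for any drive.
3. Tridiagonalizing $h$ and applying a Jordan–Wigner transformation turns the fermionic environment into an XX chain. Equation (5) is therefore exact for a driven emitter at the end of such a chain.

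### 4.3 Monochromatic drive

Consider a laser of frequency $\omega_L$ and real amplitude $\Omega$. Let

$$
G(\omega)=\Big[\omega-\omega_S-\int\frac{J(\omega')\,d\omega'}{\omega-\omega'+i0}\Big]^{-1},\qquad G_\pm=G(\omega_L\pm\nu).
$$

Suppose the solutions of Eq. (4) are integrable in $u$, as they are for finitely many lossy modes with $g,\Omega\neq0$. The stationary state in the laser frame is then (Appendix D)

$$
\mathbf s_M(\infty)=-\int d\nu\,\frac{J(\omega_L+\nu)\,|G_+|^2}{|\nu+2\Omega^2(G_--G_+^*)|^2}
\begin{pmatrix}2\Omega\nu\\ 8\Omega^3\,\mathrm{Im}\,G_-\\ \nu^2+4\Omega^2\nu\,\mathrm{Re}\,G_-\end{pmatrix}. \tag{9}
$$

The saturated response is thus expressed through the resolvent of the linear problem alone.

For a Lorentzian with emitter, laser and line center in resonance, set $\lambda=g/\kappa$ and $w=\Omega/\kappa$. Then

$$
\mathbf s_M(\infty)=\frac{\lambda^2\,\big(0,\;2w(1+2w^2),\;2w^2-\lambda^2\big)}{\lambda^4+2w^2(1-\lambda^2)+4w^4(2+\lambda^2)} . \tag{10}
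$$

For a single Lorentzian, the construction amounts to keeping two levels of the pseudo-mode. Its advantage is that it remains closed for any number of modes.

## 5 Accuracy for a bosonic environment

### 5.1 Exact expression for the error

We now use the fermionic solution to build a test observable for the bosonic system. With $S_j=\mathbf r_j\cdot\boldsymbol\sigma$, let

$$
O(u)=\mathbf m\cdot\boldsymbol\sigma+\mathrm{Im}\,Q+\left[-iS_1b(\varphi_2)+iS_2b(\varphi_1)-ib^\dagger(\varphi_1)b(\varphi_2)+\mathrm{h.c.}\right].
$$

The expectation value of $O(0)$ at time $t$ is $(\mathbf e_1\times\mathbf e_2)\cdot\mathbf s(t)$. That of $O(t)$ at time zero is the right-hand side of Eq. (5). If $\mathcal L^\dagger$ is the Heisenberg generator of the bosonic composite system, it follows that

$$
(\mathbf e_1\times\mathbf e_2)\cdot[\mathbf s(t)-\mathbf s_M(t)]=\int_0^t\langle\mathcal R(u)\rangle_{t-u}\,du,\qquad \mathcal R=\mathcal L^\dagger O-\dot O . \tag{11}
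$$

Most terms in $\mathcal R$ cancel (Appendix A). Define

$$
\psi_a=r_{1a}\varphi_2-r_{2a}\varphi_1,\qquad \psi_\pm=\psi_x\pm i\psi_y,\qquad \theta=y_1\varphi_2-y_2\varphi_1 .
$$

What remains is

$$
\mathcal R=\sigma_zBb(\psi_-)-2\sigma^\dagger Bb(\psi_z)-2B^\dagger\sigma^\dagger\sigma b(\psi_+)+2B^\dagger\sigma b(\psi_z)+\sigma b(\theta)+\mathrm{h.c.} \tag{12}
$$

Each displayed term ends in two lowering operators. An error therefore arises only when the emitter is re-excited, or emits again, while the previous photon can still return to it. Every unit vector is the cross product of an orthonormal pair, so it suffices to bound Eq. (11) for orthonormal $\mathbf e_1,\mathbf e_2$.

### 5.2 Lossy environments at arbitrary coupling

**Result 1.** *For every lossy environment, coupling strength, initial emitter state, drive with $|f|\le\Omega$, and time $t\ge0$,*

$$
\varepsilon(t)\le 11\,\frac{g^2}{\kappa^2}\,\min\Big\{1,\frac\Omega\kappa\Big\}\,\min\Big\{\frac{\Lambda+2g+4\Omega}{\kappa},\;g\sqrt{\frac t{2\kappa}}\Big\}. \tag{13}
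$$

The proof is given in Appendix B. It rests on the observation that any pair of excitations contains at least one photon. Pairs are therefore lost at a rate set by $\kappa$, whatever the coupling.

For a resonant Lorentzian with $g,\Omega\ll\kappa$ and $\tau_E=1/\kappa$, the time-uniform bound approaches $\tfrac{11}2(\Gamma\tau_E)(\Omega\tau_E)$. No assumption is made on the bandwidth of the drive, so short pulses are included. For the value $\Gamma=0.055\kappa$ used in Ref. [1], Eq. (13) guarantees $\varepsilon<2.3\times10^{-3}$ at $\Omega=0.1\Gamma$ and $\varepsilon<0.026$ at $\Omega=\Gamma$.

The order of the bound is sharp. For an initially excited emitter and a constant resonant drive, taking first $w\to0$ and then $\lambda\to0$ gives (Appendix E)

$$
\frac{s_y(t)-s_{M,y}(t)}{\lambda^2w}\;\to\;-8\left(e^{-\Gamma t/2}-e^{-\Gamma t}\right). \tag{14}
$$

The magnitude reaches $2$ at $\Gamma t=2\ln2$. Hence the constant $11$ cannot be lowered below $2$.

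### 5.3 General spectral densities

Exponential decay of the kernel is not required. Define the moments $\mu_j=\int_0^\infty t^j|K(t)|\,dt$.

**Result 2.** *If $\mu_1<1$ and $\mu_2<\infty$, then for every initial emitter state and drive with $|f|\le\Omega$,*

$$
\varepsilon(t)\le\frac{20\,\Omega\,\mu_0\mu_2}{1-\mu_1}\,\min\{t,T\},\qquad T=\frac{2+4\mu_1}{(1-\mu_1)\Gamma-4\mu_1(\mu_0+2\Omega)} , \tag{15}
$$

*where $T=\infty$ if its denominator is not positive.*

When $\mu_j\sim\Gamma\tau_E^j$ and $\Gamma\tau_E,\Omega\tau_E\ll1$, this is again of order $(\Gamma\tau_E)(\Omega\tau_E)$, uniformly in time. Power-law tails decaying as $t^{-a}$ with $a>3$ are covered.

The proof (Appendix C) uses a non-Markovian antibunching inequality. For Heisenberg operators acting on the initial state $\Psi$, and $t_1\ge t_2$,

$$
\|\sigma(t_1)\sigma(t_2)\Psi\|\le\Omega\,(t_1-t_2+\ell),\qquad \ell=\frac{\mu_2}{2(1-\mu_1)} . \tag{16}
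$$

### 5.4 Drive-dependent dissipation: comparison to the linear master equation

The LME and the optical Bloch equation both have the form

$$
\dot{\tilde\rho}=-i[\tilde H(t),\tilde\rho]+\tilde\Gamma(t)\left(\sigma\tilde\rho\sigma^\dagger-\tfrac12\{\sigma^\dagger\sigma,\tilde\rho\}\right). \tag{17}
$$

For a resonant Lorentzian with $\lambda<1/2$, the LME rate $\tilde\Gamma=-2\dot W/W$ is non-negative and has a positive limit.

**Result 3.** *Take a resonant Lorentzian, the constant drive $f=\Gamma/2$, and sufficiently small $\lambda$. Let $\tilde H(t)$ be any Hamiltonian and $\tilde\Gamma(t)\ge0$ any rate with $\int_0^\infty\tilde\Gamma\,dt=\infty$. Both may depend on the drive. Then every solution of Eq. (17) satisfies*

$$
\limsup_{t\to\infty}\|\tilde\rho(t)-\rho_S(t)\|_1\ge\frac{\lambda^2}2,\qquad\text{whereas}\qquad \sup_t\varepsilon(t)\le11\lambda^4(1+2\lambda+4\lambda^2). \tag{18}
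$$

The second inequality is Eq. (13) with $w=\lambda^2$. For the first, note that Eq. (17) implies, for any $\tilde H$,

$$
\frac d{dt}|\tilde{\mathbf s}|^2=-\tilde\Gamma\,q(\tilde{\mathbf s}),\qquad q(\mathbf s)=s_x^2+s_y^2+2s_z(1+s_z).
$$

The surface $q=0$ is the stationary constraint of Ref. [5]. At $w=\lambda^2$, Eq. (10) gives

$$
\mathbf s_M(\infty)=\left(0,\ \tfrac23+\tfrac49\lambda^2,\ -\tfrac13+\tfrac49\lambda^2\right)+O(\lambda^4).
$$

At this point $q=\tfrac89\lambda^2+O(\lambda^4)$ and $|\nabla q|=\sqrt{20}/3+O(\lambda^2)$.

Suppose the first inequality of Eq. (18) fails. By the second, $\tilde{\mathbf s}$ then eventually stays within $\lambda^2/2+O(\lambda^4)$ of $\mathbf s_M(\infty)$. Convexity of $q$ gives

$$
q(\tilde{\mathbf s})\ge\Big(\frac89-\frac{\sqrt{20}}6\Big)\lambda^2-O(\lambda^4)>\frac{\lambda^2}{10}.
$$

This forces $|\tilde{\mathbf s}|^2\to-\infty$, which is impossible.

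The conclusion of Ref. [1] that dissipation is independent of the drive thus holds only to zeroth order in the memory time. At first order, the drive changes the operator structure of the dissipator.

## 6 Experimental realization

Networks of leaky cavities are lossy environments in the sense of Sec. 3. The same holds for the photonic crystal of Ref. [1] once its modes are damped at rate $\kappa$. For hopping $J_h$ and detuning $\bar\Delta$ from the band center, $\Lambda^2=\bar\Delta^2+2J_h^2+\kappa^2$, independently of the crystal's length. A chain of exchange-coupled qubits, prepared in its ground state, realizes Eq. (5) exactly.

Cavity QED offers a qualitative test. For $\lambda\ll w\ll1$, Eq. (10) gives $s_{M,z}\simeq\lambda^2$, while Eq. (13) limits the error to $O(\lambda^2w)$. The exact stationary state is therefore inverted, an effect first predicted by Savage [20]. Equation (17) excludes stationary inversion, since $q=0$ requires $s_z\le0$.

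## 7 Conclusions and perspective

Changing the photon statistics while retaining the emitter's non-linearity leads to the following conclusions.

(i) The driven non-Markovian dynamics has a completely positive approximation determined by one linear Volterra equation. It is exact without a drive, without memory, and for spin-chain environments.

(ii) For a bosonic field, the error is bounded uniformly in time by a product of coupling and drive parameters. The order of this bound is sharp.

(iii) The LME has an error one order larger at $\Omega\sim\Gamma$, and correcting its drive term cannot close the gap.

The analysis has three limitations. First, it concerns one emitter at zero temperature. Different emitters can radiate simultaneously, so the ensembles and cross-driving effects of Ref. [1] are not covered. Second, lossless band edges and Ohmic tails fall outside Results 1 and 2, although Eq. (5) remains defined and completely positive there. Third, for $g\gg\kappa$ the time-uniform bound is informative only at weak drive. The MME is not expected to reproduce the multiphoton resonances of that regime [5]. Extending the error identity (11) to collectively coupled emitters is the natural next step.

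## Appendix A: The residual operator

The drive acts on each $S_j$ as $i[f\sigma^\dagger+f^*\sigma,\,\cdot\,]$, which reproduces the $f$ terms of Eq. (7). The free field evolution, including Eq. (3), acts on normally ordered products factor by factor, with $b(\varphi)\to b(ih^\dagger\varphi)$. Both contributions cancel in $\mathcal L^\dagger O-\dot O$.

It remains to compare $i[\sigma^\dagger B+\sigma B^\dagger,O]$ with the coupling part of $\dot O$. With $b_j=b(\varphi_j)$, the latter follows from Eq. (8) and

$$
\dot S_j=iy_j\sigma^\dagger-iy_j^*\sigma,\qquad \dot b_j=-ix_j^*B .
$$

We use $\mathbf m\cdot\boldsymbol\sigma=-\tfrac i2[S_1,S_2]$, $\{\sigma,S_j\}=x_j$ and $[b_j,B^\dagger]=y_j^*$. These give

$$
i[\sigma^\dagger,\mathbf m\cdot\boldsymbol\sigma]=x_1^*S_2-x_2^*S_1,
$$

$$
i[\sigma^\dagger B+\sigma B^\dagger,S_1b_2]=i[\sigma^\dagger,S_1]Bb_2+i[\sigma,S_1]B^\dagger b_2-iy_2^*S_1\sigma,
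$$

$$
i[\sigma^\dagger B+\sigma B^\dagger,b_1^\dagger b_2]=iy_1\sigma^\dagger b_2-iy_2^*\sigma b_1^\dagger .
$$

Each entry $X$ in the table stands for $X-(1\leftrightarrow2)+\mathrm{h.c.}$

| Field operators | Commutator with $O$ | Coupling part of $\dot O$ |
|---|---|---|
| none | $-y_2^*S_1\sigma$ | $-\tfrac12y_2^*([S_1,\sigma]+x_1)$ |
| one | $x_1^*S_2B+y_1\sigma^\dagger b_2$ | $x_1^*S_2B+(y_1\sigma^\dagger-y_1^*\sigma)b_2$ |
| two | $[\sigma^\dagger,S_1]Bb_2+[\sigma,S_1]B^\dagger b_2$ | $x_1B^\dagger b_2$ |

Subtracting the columns and using $x_1=\{\sigma,S_1\}$,

$$
\mathcal R=\left([\sigma^\dagger,S_1]B-2S_1\sigma B^\dagger+y_1^*\sigma\right)b_2-(1\leftrightarrow2)+\mathrm{h.c.}
$$

For $a=x,y,z$ we have $[\sigma^\dagger,\sigma_a]=\sigma_z,\,i\sigma_z,\,-2\sigma^\dagger$ and $\sigma_a\sigma=\sigma^\dagger\sigma,\,-i\sigma^\dagger\sigma,\,-\sigma$. Since $b(\cdot)$ is antilinear, Eq. (12) follows.

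## Appendix B: Lossy environments

### B.1 Pair amplitudes

Let $N=\sum_kb_k^\dagger b_k$, and define

$$
n_1^2=\langle N\rangle,\qquad n_2^2=\langle N(N-1)\rangle,\qquad p^2=\langle\sigma^\dagger\sigma N\rangle .
$$

All three vanish initially. We use $\lambda=g/\kappa$, $w=\Omega/\kappa$ and $\bar w=\min\{1,w\}$.

From $|\langle\sigma^\dagger B\rangle|\le gn_1$ we obtain $\frac d{dt}n_1^2\le-2\kappa n_1^2+2gn_1$. Hence $p\le n_1\le\lambda$.

The operator $N(N-1)+2\sigma^\dagger\sigma N$ counts pairs of excitations and commutes with the coupling. Its mean is $P=n_2^2+2p^2$. Since $|\langle\sigma N\rangle|\le n_1p$,

$$
\dot P\le-4\kappa(n_2^2+p^2)+4\Omega n_1p\le-2\kappa P+2\sqrt2\,\Omega\lambda\sqrt P .
$$

Thus $\sqrt P\le\sqrt2\lambda w$, and so $p\le\lambda w$.

Finally, $[B,N(N-1)]=2NB$ and $|\langle\sigma^\dagger NB\rangle|\le g\,p\,n_2$. These imply $\frac d{dt}n_2^2\le-4\kappa n_2^2+4gpn_2$. Altogether, at all times,

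$$
n_1\le\lambda,\qquad p\le\lambda\bar w,\qquad n_2\le\lambda^2\bar w . \tag{B1}
$$

By the Cauchy–Schwarz inequality, the five terms of Eq. (12) are bounded by

$$
gn_2\|\psi_-\|,\quad 2gn_2\|\psi_z\|,\quad 2gn_1p\|\psi_+\|,\quad 2gn_1p\|\psi_z\|,\quad p\|\theta\| .
$$

To estimate $\theta$, consider $\Theta=\varphi_1\otimes\varphi_2-\varphi_2\otimes\varphi_1$. By Eq. (7), it is damped at a rate of at least $2\kappa$ and has the source $i(\mathbf g\otimes\psi_--\psi_-\otimes\mathbf g)$, of norm at most $\sqrt2g\|\psi_-\|$. Antisymmetry gives $\|\theta\|\le g\|\Theta\|/\sqrt2$. Therefore

$$
\int_0^t\|\theta\|\,du\le\frac{g\lambda}2\int_0^t\|\psi_-\|\,du .
$$

Let $\|\psi\|^2=\sum_a\|\psi_a\|^2=\tfrac12\|\psi_+\|^2+\tfrac12\|\psi_-\|^2+\|\psi_z\|^2$. Including the Hermitian conjugate terms, Eq. (11) is bounded in magnitude by

$$
2g\lambda^2\bar w\int_0^t\left(\tfrac32\|\psi_-\|+2\|\psi_+\|+4\|\psi_z\|\right)du\;\le\;11\lambda^2\bar w\;g\int_0^t\|\psi\|\,du , \tag{B2}
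$$

since $2\sqrt{9/2+8+16}<11$.

### B.2 Decay of the test observable

Set $f=0$ at negative times, so that $u$ ranges over $[0,\infty)$. Regard the one-photon space as a real Hilbert space. Equation (7) becomes

$$
\dot{\mathbf r}=\mathbf F\mathbf r-V^T\varphi,\qquad \dot\varphi=V\mathbf r+ih^\dagger\varphi ,
$$

where $\mathbf F$ is antisymmetric with $\|\mathbf F\|\le2\Omega$, and $V\mathbf r=ix\mathbf g$.

The exterior product $(\mathbf r_1,\varphi_1)\wedge(\mathbf r_2,\varphi_2)$ has components $\mathbf m$, $\psi$ and $\Phi=\varphi_1\wedge\varphi_2$. Its squared norm $E=|\mathbf m|^2+\|\psi\|^2+\|\Phi\|^2$ starts at one. Each photonic factor is damped at a rate of at least $\kappa$, so

$$
\dot E\le-2\kappa\,\mathcal E,\qquad \mathcal E=\|\psi\|^2+2\|\Phi\|^2 . \tag{B3}
$$

Hence $\int_0^t\|\psi\|\,du\le\sqrt{t/2\kappa}$, which gives the time-dependent part of Eq. (13).

For the uniform part we use a mixed functional, as in the theory of hypocoercivity [21]. The components obey

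$$
\dot{\mathbf m}=\mathbf F\mathbf m-C_1^T\psi,\qquad \dot\psi=(\mathbf F+ih^\dagger)\psi+C_1\mathbf m-C_2^T\Phi ,
$$

with

$$
C_1\mathbf m=(m_z,\,-im_z,\,im_y-m_x)\,\mathbf g,\qquad C_2(\mathbf r\otimes\varphi)=V\mathbf r\wedge\varphi .
$$

Thus $C_1^TC_1=g^2\,\mathrm{diag}(1,1,2)$ and $\|C_2\|\le\sqrt2g$.

Define $\tilde C=C_1(C_1^TC_1)^{-1}$ and $X=\langle\tilde C\mathbf m,\psi\rangle$. We have $\|\tilde C\|=1/g$, so $|X|\le E/2g$. The operator $\tilde CC_1^T$ is an orthogonal projector. Each component of $\tilde C\mathbf m$ is a multiple of $\mathbf g$, so $\|h\tilde C\mathbf m\|=\Lambda\|\tilde C\mathbf m\|$. With $\beta=(\Lambda+4\Omega)/g$,

$$
\dot X\ge|\mathbf m|^2-|\mathbf m|\left(\beta\|\psi\|+\sqrt2\|\Phi\|\right)-\|\psi\|^2\ge\tfrac12|\mathbf m|^2-\tfrac12(\beta^2+1)\mathcal E-\|\psi\|^2 .
$$

It follows that $E\le2\dot X+(\beta^2+4)\mathcal E$. Integrating, and using Eq. (B3) and $\beta\ge\kappa/g$,

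$$
\int_u^\infty E\,dv\le\Big(\frac2g+\frac{\beta^2+4}{2\kappa}\Big)E(u)\le T_*E(u),\qquad T_*=\frac{(\beta+2)^2}{2\kappa}.
$$

Gronwall's inequality gives $\int_u^\infty E\,dv\le T_*e^{-u/T_*}$. With $\alpha=1/2T_*$, an integration by parts yields $\int_0^\infty e^{\alpha u}E\,du\le2T_*$. A second one, combined with Eq. (B3), yields

$$
2\kappa\int_0^\infty e^{\alpha u}\|\psi\|^2du\le1+2\alpha T_*=2 .
$$

By the Cauchy–Schwarz inequality,

$$
g\int_0^\infty\|\psi\|\,du\le g\sqrt{\frac{2T_*}\kappa}=\frac{\Lambda+4\Omega+2g}\kappa .
$$

Together with Eq. (B2), this proves Result 1.

## Appendix C: General spectral densities

Here $h$ is Hermitian. By convexity we may take a pure initial state $\Psi$. Define $K_1(\beta)=\int_\beta^\infty|K|$, whose integral is $\mu_1$ and whose first moment is $\mu_2/2$.

Sections C.1 and C.2 evaluate the kernel only on $[0,t]$. They therefore apply to finitely many modes with all moments truncated at $t$. The continuum limit then gives the stated bounds, which increase with the moments.

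### C.1 Antibunching

Let $B_\alpha=b(e^{ih\alpha}\mathbf g)$. The Heisenberg equations give $\dot\sigma=i\sigma_z(f+B)$ and

$$
B_\alpha(t')\Psi=-i\int_0^{t'}K(\alpha+\beta)\,\sigma(t'-\beta)\Psi\,d\beta , \tag{C1}
$$

$$
B(t_1)=B_{t_1-t_2}(t_2)-i\int_{t_2}^{t_1}K(t_1-v)\,\sigma(v)\,dv .
$$

Fix $t_2$ and set $\chi(t_1)=\sigma(t_1)\sigma(t_2)\Psi$, so that $\chi(t_2)=0$. The operator $B_{t_1-t_2}(t_2)$ commutes with $\sigma(t_2)$, and $\sigma_z(t_1)\chi=-\chi$. Consequently,

$$
\tfrac12\partial_{t_1}\|\chi\|^2=\mathrm{Re}\langle\chi,\phi\rangle-\mathrm{Re}\int_{t_2}^{t_1}K(t_1-v)\langle\chi(t_1),\chi(v)\rangle\,dv ,
$$

$$
\phi(t_1)=-if(t_1)\sigma(t_2)\Psi-\int_0^{t_2}K(t_1-v)\,\sigma(t_2)\sigma(v)\Psi\,dv .
$$

After integration over $t_1$, the memory term equals $-\tfrac12\int d\omega\,J(\omega)\|\int e^{i(\omega-\omega_S)v}\chi(v)\,dv\|^2\le0$. Hence $\|\chi(t_1)\|^2\le2\int_{t_2}^{t_1}\|\chi\|\|\phi\|$, which implies $\|\chi(t_1)\|\le\int_{t_2}^{t_1}\|\phi\|$. Thus

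$$
\|\sigma(t_1)\sigma(t_2)\Psi\|\le\Omega(t_1-t_2)+a(t_2),\qquad a(t_2)=\int_0^{t_2}K_1(t_2-v)\,\|\sigma(t_2)\sigma(v)\Psi\|\,dv .
$$

Inserting this bound into the definition of $a$ gives $\sup a\le\Omega\mu_2/2+\mu_1\sup a$. The supremum is finite, so $a\le\Omega\ell$, which is Eq. (16).

### C.2 The residual

Equation (C1) gives $\|B\Psi\|\le\mu_0$ and, with Eq. (16),

$$
\|\sigma B_\alpha\Psi\|\le P_1(\alpha)\equiv\Omega\int_0^\infty|K(\alpha+\beta)|(\beta+\ell)\,d\beta ,
$$

for operators at a common time $t'$.

Next, differentiate the product of two freely advanced field operators with respect to $t'$ and apply Eq. (C1). This gives

$$
BB_\alpha\Psi=-\int_0^{t'}\!\!\int_0^{t'}K(\beta')K(\alpha+\beta)\,\mathsf T\left[\sigma(t'-\beta)\sigma(t'-\beta')\right]\Psi\,d\beta\,d\beta' ,
$$

where $\mathsf T$ places later times on the left. Hence $\|BB_\alpha\Psi\|\le P_2(\alpha)\equiv\mu_0P_1(\alpha)+\Omega\mu_1K_1(\alpha)$. Using $\mu_1^2\le\mu_0\mu_2\le2\mu_0\ell$,

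$$
\int_0^\infty P_1\,d\alpha=\Omega\ell,\qquad \int_0^\infty P_2\,d\alpha\le3\mu_0\Omega\ell .
$$

Introduce the real matrix $Z(u,v)=\mathbf r_1(u)\mathbf r_2^T(v)-\mathbf r_2(u)\mathbf r_1^T(v)$. It satisfies $Z(u,v)=-Z(v,u)^T$ and $\|Z(u,u)\|=|\mathbf m(u)|$. Since the flow (7) is a contraction, $\|Z\|\le1$. Define

$$
\mathcal T=\sup_{0\le\alpha\le t}\int_0^{t-\alpha}\|Z(u+\alpha,u)\|\,du\le t .
$$

From $\varphi_j(u)=i\int_0^ux_j(u-\alpha)e^{ih\alpha}\mathbf g\,d\alpha$, each of $b(\psi_z)$, $b(\psi_\pm)$ and $b(\theta)$ is an integral of $B_\alpha$ over $\alpha$. The respective coefficients are bounded by

$$
\|Z(u,u-\alpha)\|,\qquad 2\|Z(u,u-\alpha)\|,\qquad 2\int_0^u|K(\beta)|\,\|Z(u-\beta,u-\alpha)\|\,d\beta .
$$

Integrate over $u$ first. The five terms of Eq. (12) then contribute at most $6,6,4,2$ and $2$ times $\mu_0\Omega\ell\,\mathcal T$. Adding their conjugates,

$$
|(\mathbf e_1\times\mathbf e_2)\cdot(\mathbf s-\mathbf s_M)|\le40\,\mu_0\Omega\ell\,\mathcal T . \tag{C2}
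$$

### C.3 Uniformity in time

This step involves only Eq. (4) and uses the full kernel. Write that equation as $\dot{\mathbf r}=\mathbf F\mathbf r-\int_0^u\mathbf K(u-v)\mathbf r(v)\,dv$, where $\mathbf K$ multiplies $x$ by $K^*$ and annihilates $z$.

Let $R(u',u)$ be the propagator started at $u$ with no history. It is a contraction, by Eq. (7). Variation of constants gives

$$
Z(u',u)=R(u',u)Z(u,u)-\int_u^{u'}\!dv'\,R(u',v')\int_0^u\!dv\,\mathbf K(v'-v)Z(v,u).
$$

Taking norms and integrating over $u$ at fixed $u'-u$,

$$
\mathcal T\le\int_0^t|\mathbf m|\,du+\mu_1\mathcal T . \tag{C3}
$$

With $\mathbf K_1(\beta)=\int_\beta^\infty\mathbf K$, an integration by parts gives $\dot{\mathbf r}=\mathbf M\mathbf r+\boldsymbol\delta$, where

$$
\mathbf M=\mathbf F-\mathbf K_1(0),\qquad \boldsymbol\delta(u)=\mathbf K_1(u)\mathbf r(0)+\int_0^u\mathbf K_1(\beta)\,\dot{\mathbf r}(u-\beta)\,d\beta .
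$$

The symmetric part of $\mathbf M$ is $-\tfrac\Gamma2\mathrm{diag}(1,1,0)$. Moreover,

$$
\dot{\mathbf m}=(\mathrm{tr}\,\mathbf M-\mathbf M^T)\mathbf m+\boldsymbol\delta_1\times\mathbf r_2-\boldsymbol\delta_2\times\mathbf r_1 .
$$

Therefore $\frac d{du}|\mathbf m|\le-\tfrac\Gamma2|\mathbf m|+2\|Y\|$, with $Y=\boldsymbol\delta_1\mathbf r_2^T-\boldsymbol\delta_2\mathbf r_1^T$.

Substituting Eq. (4) for $\dot{\mathbf r}$ in $\boldsymbol\delta$ expresses $Y$ through $Z$, and gives $\int_0^t\|Y\|\,du\le\mu_1+\mu_1(2\Omega+\mu_0)\mathcal T$. Hence

$$
\frac\Gamma2\int_0^t|\mathbf m|\,du\le1+2\mu_1+2\mu_1(2\Omega+\mu_0)\mathcal T .
$$

Combined with Eq. (C3), this shows $\mathcal T\le T$. Equation (C2) then proves Result 2.

## Appendix D: Stationary states

Let $\Delta=\omega_S-\omega_L$. In the laser frame, Eq. (4) has constant $f=\Omega$, an additional term $i\Delta x$, and the kernel $K(t)e^{-i\Delta t}$. The transforms $\hat x(\nu)=\int_0^\infty e^{-i\nu u}x(u)\,du$ and $\hat z(\nu)$ obey

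$$
\hat x(\nu)=-iG_+^*\,[x(0)-2i\Omega\hat z],\qquad \hat x(-\nu)^*=iG_-\,[x^*(0)+2i\Omega\hat z],
$$

$$
i\nu\hat z=z(0)-i\Omega\,[\hat x(\nu)-\hat x(-\nu)^*] .
$$

For the initial vectors $\mathbf e_x,\mathbf e_y,\mathbf e_z$, the solutions are respectively

$$
\hat x=\frac{G_+^*}{\nu+2\Omega^2(G_--G_+^*)}\times\left\{-i(\nu+4\Omega^2G_-),\ \ -\nu,\ \ 2i\Omega\right\}.
$$

As $t\to\infty$, we have $\mathbf m\to0$ and $Q\to\int J(\omega_L+\nu)\,\hat x_1^*\hat x_2\,d\nu$. This gives Eq. (9).

For the resonant Lorentzian, set $\kappa=1$ and $\varphi=i(\alpha-i\beta)$ with real $\alpha,\beta$. Equation (7) splits into two independent sets,

$$
\dot r_x=-\lambda\alpha,\quad\dot\alpha=-\alpha+\lambda r_x;\qquad
\dot z=-2wr_y,\quad\dot r_y=2wz-\lambda\beta,\quad\dot\beta=-\beta+\lambda r_y .
$$

Take the first solution to start at $\mathbf e_x$ and the second at $(0,y_0,z_0)$. By Eq. (8), $\mathrm{Im}\,Q(\infty)=-2I_{\alpha\beta}$. Here $I_{ab}$ is the time integral of a product of components $a$ and $b$ of the first and second solution. Integrating the derivatives of the six such products gives

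$$
\begin{aligned}
z_0&=\lambda I_{\alpha z}+2wI_{xy}, & y_0&=\lambda I_{\alpha y}+\lambda I_{x\beta}-2wI_{xz},\\
I_{x\beta}&=\lambda(I_{xy}-I_{\alpha\beta}), & I_{\alpha z}&=\lambda I_{xz}-2wI_{\alpha y},\\
I_{\alpha y}&=\lambda(I_{xy}-I_{\alpha\beta})+2wI_{\alpha z}, & 2I_{\alpha\beta}&=\lambda(I_{x\beta}+I_{\alpha y}).
\end{aligned}
$$

Their solution is

$$
2I_{\alpha\beta}=\lambda^2\,\frac{y_0(\lambda^2-2w^2)+2z_0w(1+2w^2)}{\lambda^4+2w^2(1-\lambda^2)+4w^4(2+\lambda^2)} .
$$

Choosing $\mathbf e_2=\mathbf e_y$ gives $s_{M,z}$, and choosing $\mathbf e_2=\mathbf e_z$ gives $-s_{M,y}$. Finally $s_{M,x}=0$, because $Q$ is real when both solutions belong to the second set. This is Eq. (10).

## Appendix E: Sharpness of the bound

Take the resonant Lorentzian with pseudo-mode $b$, the initial state $|e,0\rangle$, and $\mathbf e_1=\mathbf e_z$, $\mathbf e_2=\mathbf e_x$. Without a drive, $\langle\mathcal R\rangle=0$ for any test vectors. To first order in $\Omega$ we may therefore use the undriven ones.

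These have $\psi_z=i\alpha(u)$ and $\psi_\pm=\theta=0$, where $\dot W=-g\alpha$ and $\dot\alpha=-\kappa\alpha+gW$. Equation (12) reduces to

$$
\mathcal R=-2ig\,\alpha(u)\,(\sigma b^\dagger b-\sigma^\dagger bb)+\mathrm{h.c.}
$$

Only the coherence between the two- and one-excitation sectors contributes. To first order in $\Omega$ it equals $|\chi_2\rangle\langle\chi_1|$, with

$$
|\chi_1\rangle=W|e,0\rangle-i\alpha|g,1\rangle,\qquad |\chi_2\rangle=a_1|e,1\rangle+a_2|g,2\rangle ,
$$

$$
\dot a_1=-\kappa a_1-i\sqrt2ga_2-\Omega\alpha,\qquad \dot a_2=-2\kappa a_2-i\sqrt2ga_1 .
$$

These are linear equations with constant coefficients. As $\lambda\to0$ at fixed $\Gamma t'>0$,

$$
W(t')\to e^{-\Gamma t'/2},\qquad \alpha\simeq\lambda W,\qquad a_1\simeq-\lambda wW,\qquad a_2\simeq i\lambda^2wW/\sqrt2 .
$$

The transients last a time $O(1/\kappa)$ and contribute a vanishing fraction of Eq. (11). Thus $\langle\sigma b^\dagger b-\sigma^\dagger bb\rangle\simeq-2i\lambda^2wW^2$, and

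$$
\langle\mathcal R(u)\rangle_{t-u}\simeq-4\Gamma\lambda^2w\,e^{-\Gamma u/2}e^{-\Gamma(t-u)} .
$$

Integration over $u$ gives Eq. (14).
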